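\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathcal F}}
\newcommand\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Notation}{Notation}[section]
\newtheorem{Comment}{Comment}[section]

\begin{document}

\title{A short proof of the quadratic transportation bounds in the conditional central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dedecker, Merlev\`ede and Rio bounded the quadratic transportation cost between the conditional law of the normalized sum of a bounded stationary sequence and its Gaussian limit. We give a short and self-contained proof of their theorem, in a slightly stronger form. A generating function reduces the dependence estimates to one recursive inequality, and no earlier rate in the central limit theorem is used.

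\medskip
\noindent{\it MSC2020 subject classifications:} 60F05; 60G10; 60E15.
\end{abstract}

\section{Introduction}

Throughout, $(X_i)_{i\in\Z}$ is a strictly stationary sequence of centered real random variables with $\|X_0\|_\infty\le M$. We write $S_0=0$, $S_n=X_1+\dots+X_n$, $\F_j=\sigma(X_i,\ i\le j)$, and $\sigma^2=\sum_{k\in\Z}\E(X_0X_k)$ when this series converges. The law of a random variable $Y$ is denoted by $P_Y$, its conditional law given $\F_0$ by $P_{Y|\F_0}$, and the centered normal law with variance $v$ by $G_v$. The quadratic cost $W_2^2(\mu,\nu)$ between two laws on $\R$ is the smallest value of $\E(Y-Y')^2$ when $Y$ has law $\mu$ and $Y'$ has law $\nu$.

For independent summands with four moments, Rio \cite{Rio09} proved that $W_2^2(P_{S_n/\sqrt n},G_{\sigma^2})=O(n^{-1})$, and that this order cannot be improved. Dedecker, Merlev\`ede and Rio \cite{DMR} reached the same order for dependent sequences, using the following coefficients.

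\begin{Definition}
For positive integers $p$ and $k$, let
\[
\theta_p(k)=\max_{1\le r\le p}\ \sup_{i_1,\dots,i_r\ge k}
\big\|\E(X_{i_1}\cdots X_{i_r}\,|\,\F_0)-\E(X_{i_1}\cdots X_{i_r})\big\|_1 ,
\]
where the indices need not be distinct. This is the coefficient $\theta_{X,p,p}(k)$ of \cite{DMR}.
\end{Definition}

Their main theorem shows in particular that
\[
\sum_{k\ge1}k^2\theta_4(k)<\infty\quad\Longrightarrow\quad
\E\,W_2^2(P_{S_n/\sqrt n|\F_0},G_{\sigma^2})=O(n^{-1}),
\]
and it gives slower rates under weaker conditions. Bounds in $W_2$ for the unconditional law have also been obtained by Stein's method, under local dependence by Fang \cite{Fang}, and under mixing or functional correlation conditions by Liu and Austern \cite{LA} and by Hafouta and Lepp\"anen \cite{HL}. For martingales, see Bonis \cite{Bonis}. These works assume other forms of dependence, and we know of no proof of the theorem of \cite{DMR} besides the original one.

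That proof compares $S_n$, by Lindeberg's method, with a sum of independent variables having three prescribed moments. It expands each increment to the fifth order, and then recenters, expands again and estimates the resulting terms one at a time, which takes up most of \cite{DMR}. It also needs two earlier rates: the $W_2$ bound of \cite{Rio09} for independent variables, and a conditional form of the $W_1$ bound of Dedecker and Rio \cite{DR08} for dependent ones.

Our proof remains of Lindeberg type, but two changes remove both the term-by-term analysis and these two inputs.
\begin{itemize}
\item We expand $\E g(S_k)$ in terms of the $\E g^{(r)}(S_{k-1})$, taking as coefficients those of the series $\E e^{zS_\ell}/\E e^{zS_{\ell-1}}$ for a suitable $\ell$. This choice performs all the recenterings at once. The remainders of every order then obey a single inequality, \eqref{rec} below, and the coefficients of order three and four never have to be computed.
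\item We absorb the terms of order three and four into the test function. Thus no moments are matched, and nothing has to be known beforehand about the law of $S_k$. In the end $S_n$ is compared with a quadratic polynomial in one Gaussian variable, whose distance to the normal law is immediate.
\end{itemize}

Several ingredients are borrowed. The reduction to test functions with a Lipschitz derivative is due to Rio \cite{Rio09}, and its conditional form to Merlev\`ede and Rio \cite{MR12}. Gaussian smoothing and windows of length about $\sqrt{n-k}$ are used as in \cite{DMR}. Low-order analogues of our remainder polynomials are written out by hand in \cite{DR08}. These polynomials are also related to the cumulant expansion of Barbour \cite{Barbour} and to the pre-cumulants of Erd\H{o}s, Kr\"uger and Schr\"oder \cite{EKS}. Correcting a test function is a classical device \cite{Kushner}. Our corrections are of Edgeworth type, and the final polynomial is that of Cornish and Fisher \cite{CF}; for such expansions in transport distances in the independent case, see \cite{Rio11,Bobkov}.

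The theorem is stated in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}. Section \ref{sec:proofs} contains its proof. For completeness, the inequality of Rio is proved in Section \ref{sec:annex}.

We write $\E_j=\E(\cdot\,|\,\F_j)$, and $[x]$ for the integer part of $x$. Both $a\ll b$ and $a=O(b)$ mean that $|a|$ is at most a constant times $b$, where the constant depends only on the law of $(X_i)_{i\in\Z}$.

\section{Bounds on the conditional quadratic cost}\label{sec:main}

\begin{Theorem}\label{main}
If $\sum_{k\ge1}\theta_2(k)<\infty$, then the series defining $\sigma^2$ converges and
\[
\E\,W_2^2(P_{S_n/\sqrt n|\F_0},G_{\sigma^2})\ll
n^{-1/2}\Big(1+\sum_{k\ge1}(k\wedge\sqrt n)\,\theta_2(k)\Big). \tag{a}
\]
If $\sum_{k\ge1}\theta_4(k)<\infty$, then also
\[
\E\,W_2^2(P_{S_n/\sqrt n|\F_0},G_{\sigma^2})\ll
n^{-1}\Big(1+\sum_{k\ge1}(k\wedge\sqrt n)^2\,\theta_4(k)\Big). \tag{b}
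\]
\end{Theorem}

\begin{Comment}
This contains Theorem 2.1 of \cite{DMR}. Item (a) is the same. Item (b) is stated there under the stronger assumption $\sum_k k\theta_4(k)<\infty$, and with the larger weight $k(k\wedge\sqrt n)$.
\end{Comment}

\begin{Comment}
If $\theta_4(k)=O(k^{-a})$ with $1<a<3$, the right-hand side of (b) is $O(n^{-(a-1)/2})$. This includes the value $a=2$, at which the bounds of \cite{DMR} lose a logarithm.
\end{Comment}

\section{An example}\label{sec:ex}

Let $\alpha(k)$ be the supremum of $|{\mathbb P}(A\cap B)-{\mathbb P}(A){\mathbb P}(B)|$ over $A\in\F_0$ and $B\in\sigma(X_i,\ i\ge k)$. By Ibragimov's inequality \cite{Ibr}, $|{\rm Cov}(Y,Y')|\le4\alpha(k)\|Y\|_\infty\|Y'\|_\infty$ when $Y$ is measurable for the first of these $\sigma$-fields and $Y'$ for the second. Hence $\theta_4(k)\le4(1\vee M)^4\alpha(k)$, and Item (b) gives the following.

\begin{Corollary}
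The quantity $\E\,W_2^2(P_{S_n/\sqrt n|\F_0},G_{\sigma^2})$ is $O(n^{-1})$ if $\sum_kk^2\alpha(k)<\infty$, and is $O(n^{-1/2})$ if $\alpha(k)=O(k^{-2})$.
\end{Corollary}

The first case is from \cite{DMR}, where applications to Markov chains and to intermittent maps can also be found.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}

The two items are proved together, with $p=2$ for (a) and $p=4$ for (b). Set $\theta(1)=1+\theta_p(1)$ and $\theta(d)=\theta_p(d)$ for $d\ge2$. By stationarity, if $h\ge1$ and $\Pi$ is a product of at most $p$ factors $X_i$ with $i\ge j+h$, then
\begin{equation}\label{dep}
\|\E_j\Pi-\E\Pi\|_1\le\theta(h).
\end{equation}

\begin{Notation}
For real $s\ge1$ and integers $q\ge0$, let
\begin{gather*}
T_q(s)=\sum_{1\le d\le s}d^q\theta(d),\qquad
\eps(s)=\sum_{d\ge1}\Big(1\wedge\frac ds\Big)^{p-1}\theta(d)=s^{1-p}T_{p-1}(s)+\sum_{d>s}\theta(d),\\
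R_n=n^{1-p/4}\sum_{d\ge1}(d\wedge\sqrt n)^{p/2}\theta(d).
\end{gather*}
\end{Notation}

After rescaling, the bound to be proved is
\begin{equation}\label{goal}
\E\,W_2^2(P_{S_n|\F_0},G_{n\sigma^2})\ll R_n .
\end{equation}
Since $\theta$ is summable and $i^qj^r\le i^{q+r}+j^{q+r}$, the numbers $T_q=T_q(s)$ satisfy
\begin{equation}\label{T}
1\le T_0\ll1,\qquad T_q\le T_{q+1}\le sT_q,\qquad T_qT_r\ll T_{q+r}.
\end{equation}
Moreover,
\begin{equation}\label{R}
T_2(\sqrt{n+1})+\sum_{d\ge1}(d\wedge n)\theta(d)+\sum_{m=1}^n\eps([\sqrt m])\ll R_n .
\end{equation}
For the first two terms, use $R_n\ge\sum_d(d^2\wedge n)\theta(d)$. For the third, note that $\sum_{m\le n}(1\wedge dm^{-1/2})^{p-1}$ is at most $n\wedge2d\sqrt n$ if $p=2$, and at most $n\wedge3d^2$ if $p=4$.

By \eqref{dep}, $|\E(X_0X_d)|\le M\theta(d)$, so the series defining $\sigma^2$ converges. If $\sigma=0$, the left-hand side of \eqref{goal} equals $\E S_n^2=-2\sum_{d\ge1}(d\wedge n)\E(X_0X_d)$, and \eqref{R} gives the result. Otherwise we divide the variables by $\sigma$. So we assume from now on that $\sigma=1$.

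By a \emph{random function} we mean $f(x)=\sum_i{\bf 1}_{A_i}f_i(x)$, where $(A_i)$ is a finite $\F_0$-measurable partition and the $f_i$ are nonrandom. Derivatives and convolutions act on $x$, we write $D=d/dx$, and $\|f\|_\infty=\max_i\|f_i\|_\infty$. Let $\Lambda$ be the set of random functions whose derivative is $1$-Lipschitz. We need two lemmas. The first is a conditional form of Rio's inequality, and is proved in Section \ref{sec:annex}.

\begin{Lemma}\label{dual}
If $S$ and $Z$ are square integrable and $\E_0S=\E_0Z$, then
\[
\E\,W_2^2(P_{S|\F_0},P_{Z|\F_0})\le4\sup_{f\in\Lambda}\E\big(f(S)-f(Z)\big).
\]
\end{Lemma}

The second describes one step of the sum, and is proved in Section \ref{sec:step}.

\begin{Lemma}\label{step}
For an integer $\ell\ge1$, define $c_r=c_r(\ell)$ by the power series identity
\[
C(z)=\sum_{r\ge0}c_rz^r=\frac{\E e^{zS_\ell}}{\E e^{zS_{\ell-1}}}.
\]
Then $|c_r|\ll T_{r-2}(\ell)$ for $2\le r\le p$. If $k\ge\ell$ and $g$ is a smooth random function with
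\begin{equation}\label{hyp}
\|g^{(r)}\|_\infty\ll\ell^{2-r}\qquad(2\le r\le p+1),
\end{equation}
then
\[
\E g(S_k)=\sum_{r=0}^pc_r\,\E g^{(r)}(S_{k-1})+\E\big(g'(0)X_k\big)+O(\eps(\ell)).
\]
\end{Lemma}

\noindent{\it Step 1: comparison with a Gaussian step.}
Let $H_tf=f*\varphi_t$, where $\varphi_t$ is the density of $G_t$. Fix $n$, and for $1\le k\le n$ put
\[
\ell_k=\big[\sqrt{k\wedge(n+1-k)}\,\big],\qquad L_k(z)=1+\beta_kz^3+\gamma_kz^4,
\]
where $\beta_k=\gamma_k=0$ if $p=2$, while $\beta_k=c_3(\ell_k)$ and $\gamma_k=c_4(\ell_k)-1/8$ if $p=4$. If $g$ satisfies \eqref{hyp} with $\ell=\ell_k$, Lemma \ref{step} can be rewritten as
\begin{equation}\label{heat}
\E g(S_k)=\E\big(L_k(D)H_1g\big)(S_{k-1})+\E\big(g'(0)X_k\big)+O(\eps(\ell_k)).
\end{equation}
Indeed, $c_0=1$, $c_1=0$ and
\[
c_2=\tfrac12(\E S_\ell^2-\E S_{\ell-1}^2)=\tfrac12-\sum_{d\ge\ell}\E(X_0X_d)=\tfrac12+O(\eps(\ell)).
\]
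If $p=2$, Taylor's formula gives $H_1g=g+g''/2+O(\ell^{-1})$, and $\ell^{-1}\le\eps(\ell)$. If $p=4$, it gives $H_1g=g+g''/2+g^{(4)}/8+O(\ell^{-3})$, and $H_1g^{(r)}=g^{(r)}+O(\ell^{-3})$ for $r=3,4$. These errors contribute $O(\ell^{-3}T_2(\ell))=O(\eps(\ell))$.

\medskip
\noindent{\it Step 2: test functions for which \eqref{heat} telescopes.}
Fix $f\in\Lambda$. Since $D^rH_tf=f''*\varphi_t^{(r-2)}$ and $|f''|\le1$ almost everywhere, for each fixed $r\ge2$ we have
\begin{equation}\label{smooth}
\|D^rH_tf\|_\infty\ll t^{1-r/2}.
\end{equation}
For $0\le k\le n$, let $Q_k$ be the product $L_{k+1}\cdots L_n$ with its terms of degree at least $7$ deleted. That is,
\[
Q_k(z)=1+a_kz^3+b_kz^4+e_kz^6,\qquad
a_k=\sum_{j>k}\beta_j,\quad b_k=\sum_{j>k}\gamma_j,\quad e_k=\sum_{j>i>k}\beta_i\beta_j ,
\]
all indices being at most $n$. Writing $m=n+1-k$, define
\[
g_k=Q_k(D)H_mf .
\]
Put $A=T_1(\sqrt m)$ and $B=T_2(\sqrt m)$. By \eqref{T}, $A^2\ll B\le A\sqrt m$ and $A\ll\sqrt m$. For $j\ge k$ we have $\ell_j\le\sqrt m$, so Lemma \ref{step} gives
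\begin{equation}\label{coef}
|\beta_j|\ll A,\quad|\gamma_j|\ll B,\qquad|a_k|\ll mA,\quad|b_k|\ll mB,\quad|e_k|\ll m^2B .
\end{equation}
By \eqref{smooth}, it follows that for $1\le r\le5$,
\begin{equation}\label{close}
\|D^r(g_k-H_mf)\|_\infty\ll m^{1-r/2}\big(Am^{-1/2}+Bm^{-1}\big)\ll Am^{(1-r)/2}\ll m^{1-r/2}.
\end{equation}
Thus, for $k\ge1$, $g_k$ satisfies \eqref{hyp} with $\ell=\ell_k$. Next,
\[
L_k(D)H_1g_k-g_{k-1}=\Big(\gamma_ka_kD^7+(\beta_kD^3+\gamma_kD^4)(b_kD^4+e_kD^6)\Big)H_{m+1}f .
\]
By \eqref{smooth} and \eqref{coef}, this is uniformly $O(ABm^{-3/2}+B^2m^{-2})=O(ABm^{-3/2})$. The sum of these errors over $1\le k\le n$ is at most a constant times
\[
T_2(\sqrt n)\sum_{d\ge1}d\,\theta(d)\sum_{m\ge d^2}m^{-3/2}\ll T_2(\sqrt n)\ll R_n .
\]
Also $\sum_k\eps(\ell_k)\ll R_n$ by \eqref{R}, and $\|g_n-f\|_\infty=\|H_1f-f\|_\infty\le1/2$. Applying \eqref{heat} to $g_k$ and summing over $k$, we obtain
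\begin{equation}\label{tele}
\E f(S_n)=\E g_0(0)+\sum_{k=1}^n\E\big(g_k'(0)X_k\big)+O(R_n).
\end{equation}

\medskip
\noindent{\it Step 3: the comparison variable.}
Let $v=n+1$. Since $f'$ is $1$-Lipschitz, $|H_{v-k}f'(0)-H_vf'(0)|\le\sqrt k$. Together with \eqref{close} for $r=1$, this shows that the $\F_0$-measurable variable $g_k'(0)-H_vf'(0)$ is $O(T_1(\sqrt n)+\sqrt k)$. By \eqref{dep} and \eqref{R}, replacing every $g_k'(0)$ by $H_vf'(0)$ in \eqref{tele} therefore costs $O(R_n)$. The terms of $g_0(0)$ containing $b_0$ and $e_0$ are $O(T_2(\sqrt v))=O(R_n)$, by \eqref{smooth} and \eqref{coef}. Hence
\begin{equation}\label{edge}
\E f(S_n)=\E\Big(H_vf(0)+a_0D^3H_vf(0)+H_vf'(0)\,\E_0S_n\Big)+O(R_n).
\end{equation}
Let $N$ be a standard normal variable independent of $(X_i)_{i\in\Z}$, and set
\[
V=\E_0S_n+\frac{a_0}v(N^2-1),\qquad Z=\sqrt v\,N+V .
\]
We have $\E(\E_0S_n)^2\le2M\sum_{j\le n}j\theta(j)$ by \eqref{dep}, and $a_0^2/v^2\ll T_2(\sqrt v)$ by \eqref{coef} and \eqref{T}. So $\E V^2\ll R_n$. Since
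\[
D^3H_vf(0)=\int f'(x)\varphi_v''(x)\,dx=v^{-1}\,\E_0\big(f'(\sqrt v\,N)(N^2-1)\big),
\]
equation \eqref{edge} and Taylor's formula give
\[
\E f(S_n)=\E\big(f(\sqrt v\,N)+Vf'(\sqrt v\,N)\big)+O(R_n)=\E f(Z)+O(R_n),
\]
uniformly in $f\in\Lambda$. The variable $Z$ does not depend on $f$, and $\E_0Z=\E_0S_n$. Lemma \ref{dual} thus yields $\E\,W_2^2(P_{S_n|\F_0},P_{Z|\F_0})\ll R_n$. Finally,
\[
\E\,W_2^2(P_{Z|\F_0},G_n)\le\E(Z-\sqrt n\,N)^2\le2+2\,\E V^2\ll R_n ,
\]
and \eqref{goal} follows from the triangle inequality. \qed

\subsection{Proof of Lemma \ref{step}}\label{sec:step}

Fix $k\ge\ell$ and write $T_q=T_q(\ell)$. For $1\le d\le\ell$, define random variables $U_{d,r}$ by
\[
U_d(z)=\big(e^{zX_k}-C(z)\big)\,e^{z(S_{k-1}-S_{k-d})}=\sum_{r\ge1}U_{d,r}z^r ,
\]
and put $u_r(d)=\|\E_{k-d}U_{d,r}\|_1$. Note that $U_{d,1}=X_k$ and $U_{1,r}=X_k^r/r!-c_r$. By stationarity and the choice of $C$, we have $\E U_\ell(z)=0$. Also $U_{d+1}(z)=e^{zX_{k-d}}U_d(z)$. In terms of coefficients,
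\begin{equation}\label{U}
\E U_{\ell,r}=0,\qquad U_{d+1,r}=\sum_{i=1}^{r}\frac{X_{k-d}^{r-i}}{(r-i)!}\,U_{d,i}\quad(1\le d<\ell).
\end{equation}

\medskip
\noindent{\it Step 1: a recursive inequality.}
Let $1\le r\le p$, $1\le d\le\ell$ and $h=[(d+1)/2]$. Since $\E U_{\ell,r}=0$,
\[
U_{d,r}=(U_{h,r}-\E U_{h,r})+\sum_{j=h}^{d-1}(U_{j+1,r}-U_{j,r})-\sum_{j=h}^{\ell-1}\E(U_{j+1,r}-U_{j,r}).
\]
We apply $\E_{k-d}$ and take ${\mathbb L}^1$ norms. In either sum, the term of index $j$ contributes at most $\|\E_{k-j}(U_{j+1,r}-U_{j,r})\|_1$, which is $O(\sum_{i<r}u_i(j))$ by \eqref{U}. To handle the first term, expand
\[
U_{h,r}=\sum_{i=1}^r\Big(\frac{X_k^i}{i!}-c_i\Big)\frac{(X_{k-h+1}+\dots+X_{k-1})^{r-i}}{(r-i)!}
\]
into monomials. The constant $c_r$ disappears on centering. The other monomials have degree at most $p$, and their indices are at least $k-h+1\ge(k-d)+h$, so \eqref{dep} applies to each of them. Therefore
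\begin{equation}\label{rec}
u_r(d)\ll\Big(h^{r-1}+\sum_{i=2}^{r-1}|c_i|\,h^{r-i}\Big)\theta(h)+\sum_{i=1}^{r-1}\sum_{j=h}^{\ell}u_i(j).
\end{equation}

We deduce by induction on $r\in\{1,\dots,p\}$ that
\begin{equation}\label{ind}
\sum_{d=1}^\ell d^qu_r(d)\ll T_{q+r-1}\quad(0\le q\le p-r),\qquad\text{and}\qquad|c_r|\ll T_{r-2}\quad\text{if }r\ge2 .
\end{equation}
For $r=1$ this holds because $u_1(d)\le\theta(d)$. Let $r\ge2$. Multiply \eqref{rec} by $d^q$ and sum over $d$, noting that $d\le2h\le2j$ and that each $h$ comes from at most two values of $d$. The induction hypothesis and \eqref{T} give
\[
\sum_{d=1}^\ell d^qu_r(d)\ll T_{q+r-1}+\sum_{i=2}^{r-1}T_{i-2}T_{q+r-i}+\sum_{i=1}^{r-1}\sum_{j=1}^\ell j^{q+1}u_i(j)\ll T_{q+r-1}.
\]
Taking $d=1$ in \eqref{rec} gives in the same way $u_r(1)\ll\sum_{i<r}T_{i-1}\ll T_{r-2}$. As $|c_r|\le M^r+u_r(1)$, this proves \eqref{ind}.

\medskip
\noindent{\it Step 2: moving the expansion point into the past.}
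For $1\le d\le\ell$, let
\[
\Phi_d=\sum_{r=1}^p\E\big(g^{(r)}(S_{k-d})\,U_{d,r}\big).
\]
By Taylor's formula at $S_{k-1}$,
\[
\E g(S_k)-\sum_{r=0}^pc_r\,\E g^{(r)}(S_{k-1})=\Phi_1+O(\ell^{1-p}).
\]
Since $\ell^{1-p}\le\eps(\ell)$, it remains to show that $\Phi_1=\E(g'(0)X_k)+O(\eps(\ell))$.

For $d<\ell$ and $1\le i\le p$, Taylor's formula also gives
\[
g^{(i)}(S_{k-d})=\sum_{r=i}^pg^{(r)}(S_{k-d-1})\frac{X_{k-d}^{r-i}}{(r-i)!}+\rho_{d,i},
\]
where $\rho_{d,i}$ is $\F_{k-d}$-measurable and $|\rho_{d,i}|\ll\ell^{1-p}$. Multiply by $U_{d,i}$, sum over $i$ and take expectations. By \eqref{U}, the main terms add up exactly to $\Phi_{d+1}$. Hence $|\Phi_d-\Phi_{d+1}|\ll\ell^{1-p}\sum_{i\le p}u_i(d)$, and \eqref{ind} with $q=0$ yields
\begin{equation}\label{move}
|\Phi_1-\Phi_d|\ll\ell^{1-p}T_{p-1}\le\eps(\ell)\qquad(1\le d\le\ell).
\end{equation}

Now let $\ell/2\le d\le\ell$. The term $r=1$ of $\Phi_d$ differs from $\E(g'(0)X_k)$ by
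\[
\sum_{j=d}^{k-1}\E\Big(\big(g'(S_{k-j})-g'(S_{k-j-1})\big)\,\E_{k-j}X_k\Big)\ll\sum_{j\ge\ell/2}\theta(j)\ll\eps(\ell).
\]
The term of index $r\ge2$ is $O(\ell^{2-r}u_r(d))=O(\ell^{2-p}d^{p-r}u_r(d))$. We average over the integers $d\in[\ell/2,\ell]$, of which there are at least $\ell/2$. Using \eqref{move}, and then \eqref{ind} with $q=p-r$, we get
\[
\big|\Phi_1-\E(g'(0)X_k)\big|\ll\eps(\ell)+\ell^{1-p}\sum_{r=2}^p\sum_{d=1}^\ell d^{p-r}u_r(d)
\ll\eps(\ell)+\ell^{1-p}T_{p-1}\ll\eps(\ell).
\]
This proves the lemma. \qed

\section{Annex: the quadratic cost and smooth test functions}\label{sec:annex}

Lemma \ref{dual} is a version of \cite[Theorem 3.1]{Rio09} and \cite[Lemma 5.1]{MR12}. We claim no novelty for it or for the idea of its proof.

\medskip
\noindent{\bf Proof of Lemma \ref{dual}.}
Let $\mu\ne\nu$ be two laws with finite second moments and the same mean, and let $x(u)$ and $y(u)$, $0<u<1$, be their quantile functions. Consider the open sets
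\[
I=\bigcup_{u:\ y(u)<x(u)}\big(y(u),x(u)\big),\qquad J=\bigcup_{u:\ x(u)<y(u)}\big(x(u),y(u)\big).
\]
They are disjoint because $x$ and $y$ are nondecreasing, and both are nonempty because the means agree. Choose $f$ with $f'(t)={\rm dist}(t,I^c)-{\rm dist}(t,J^c)$. Then $f'$ is $1$-Lipschitz, since between a point of $I$ and a point of $J$ there is a point belonging to neither. For $t$ between $x(u)$ and $y(u)$, $f'(t)$ has the sign of $x(u)-y(u)$, and $|f'(t)|\ge|t-x(u)|\wedge|t-y(u)|$. Hence $f(x(u))-f(y(u))\ge(x(u)-y(u))^2/4$. Integrating in $u$, we get
\[
W_2^2(\mu,\nu)\le4\big(\mu(f)-\nu(f)\big).
\]

Subtracting an affine function from $f$ does not change the right-hand side, so we may assume that $f(0)=f'(0)=0$. The functions with this normalization and a $1$-Lipschitz derivative satisfy $|f(t)|\le t^2/2$. Choose among them a sequence $f_1=0,f_2,\dots$ which is dense for locally uniform convergence. By dominated convergence, $W_2^2(\mu,\nu)\le4\sup_i(\mu(f_i)-\nu(f_i))$, and this also holds when $\mu=\nu$. Applying it to the conditional laws and using monotone convergence, we obtain
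\[
\E\,W_2^2(P_{S|\F_0},P_{Z|\F_0})\le4\lim_{j\to\infty}\E\max_{i\le j}\E_0\big(f_i(S)-f_i(Z)\big).
\]
For fixed $j$, let $A_i\in\F_0$ be the event that $i$ is the first index attaining the maximum. The expectation on the right then equals $\E(f(S)-f(Z))$ with $f=\sum_{i\le j}{\bf 1}_{A_i}f_i\in\Lambda$. \qed

\end{document}
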